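\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\im}{Im}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\St}{\operatorname{St}}

\title[Squares in Chow characteristic images]{Squares Modulo Two and the Chow Characteristic Images of Spin and Special Clifford Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=\Spin(n)$, $n\ge7$, be split over any field. Baek proved that exactly
one of the recursive Weyl invariants $q_i$ in the Benson--Wood generating sets
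comes from the Chow ring of $BG$, namely $q_3$ for $n=10$. We give a short
proof. One application of the chain rule shows that, when the Weyl group of a
split reductive group contains $-1$, all its Chow characteristic classes become
squares modulo two on a maximal torus. The nonexceptional $q_i$ fail this test
on $\Spin(7)$, $\Spin(9)$ or $\Spin(11)$. The exceptional invariant is an
integer polynomial in Chern classes of two representations. The same method
gives Baek's classification for special Clifford groups.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field of any characteristic and an integer $n\ge7$. Let $T$ be the
standard split maximal torus of the split group $G=\Spin(n)$, and let $W$ be
the Weyl group. We study the image of the restriction map
\[
  \Phi_n:\CH(BG)\longrightarrow\CH(BT)^W
\]
on Chow rings of classifying spaces \cite{TotaroChow}. With
$m=\lfloor n/2\rfloor$, one has
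\[
  \CH(BT)=\Z[z,x_1,\ldots,x_m]/(2z-x_1-\cdots-x_m).
\]
We write $c_j$ and $p_j$ for the $j$th elementary symmetric polynomials in
$x_1,\ldots,x_m$ and in $x_1^2,\ldots,x_m^2$, respectively.

Benson and Wood \cite{BensonWood} constructed invariants $q_i$ of degree $2^i$
by a recursion, recalled in Section~2. Their generating set for $\CH(BT)^W$
contains $q_1,\ldots,q_{r(n)}$, where $r(n)$ is $m-3$ if $4\mid n$ and $m-2$
if not. Karpenko observed that the reduction of $\im\Phi_n$ modulo two is
stable under Steenrod operations, and deduced that $q_i\notin\im\Phi_n$ for
$2^i+1<n/2$ \cite[Proposition~1 and Theorem~3]{KarpenkoClassifying}. Baek
settled the remaining cases \cite[Theorem~1.1]{Baek}.

\begin{theorem}[Baek]\label{thm:spin}
For $n\ge7$ and $1\le i\le r(n)$, the invariant $q_i$ lies in $\im\Phi_n$ if
and only if $(n,i)=(10,3)$.
\end{theorem}

The proof in \cite{Baek} computes the operations $\St^1$, $\St^3$ and $\St^7$
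case by case, and follows two families of monomials through the recursion. It
compares the results with the Benson--Wood generators and the ring of mod-two
invariants. For the exceptional pair it uses Karpenko's theorem that
$c_5\in\im\Phi_{10}$ \cite[Lemma~A.1]{KarpenkoModuloTorsion} and the torsion
index of $\Spin(10)$ \cite{TotaroTorsion}. A sequel determines all of
$\im\Phi_{10}$ in characteristic different from two \cite{BaekSpinTen}.

The proof given here needs none of these ingredients, and it does not evaluate
any Steenrod operation on any $q_i$. We keep Karpenko's stability principle and
draw the following general conclusion from it. Write $\Ch=\CH/2$.

\begin{theorem}\label{thm:squares}
Let $H$ be a split reductive group with a split maximal torus $T_H$, and
suppose that its Weyl group contains $-1$. Then every element in the image of
$\Ch(BH)\to\Ch(BT_H)$ is a square in $\Ch(BT_H)$.
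\end{theorem}

For $H=\Spin(n)$ with $n=7,8,9,11,12,13$, this is contained in Karpenko's
determination of the mod-two image \cite[Theorem~1.1]{KarpenkoModuloTorsion};
see also \cite[\S1]{BaekSpinTen}. We do not use that result. Our argument takes
a few lines and is the same for all $H$. It starts from the absence of classes
of odd degree, which also drives \cite[Lemma~3.1]{Baek}. Its algebraic step is
a variant of the classical fact that a polynomial killed by all Milnor
derivations is a $p$th power; compare \cite{AdamsWilkerson}.

To exclude $q_i$, it now suffices to see that it is not a square modulo two on
a small spin subgroup. (A reduction to small rank also appears in
\cite[\S4]{KarpenkoSpecialClifford}.) For the exceptional pair, we express
$q_3$ through Chern classes of the vector and half-spin representations.

The method also applies to the split special Clifford group $\Gamma^+(n)$. Let
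$\widetilde\Phi_n$ be its restriction map to the standard maximal torus, and
let $f_i$ be the invariants of Karpenko and Merkurjev
\cite[\S4]{KarpenkoMerkurjev}, recalled in Section~5. Put $s(n)=m-1$ for $n$
odd and $s(n)=m-2$ for $n$ even. We recover \cite[Theorem~1.4]{Baek}.

\begin{theorem}[Baek]\label{thm:clifford}
For $n\ge7$ and $1\le i\le s(n)$, the invariant $f_i$ lies in
$\im\widetilde\Phi_n$ if and only if $(n,i)=(7,2)$.
\end{theorem}

Section~2 fixes the definitions. Section~3 proves Theorem~\ref{thm:squares} and
shows that the $q_i$ are not squares. Theorems~\ref{thm:spin}
and~\ref{thm:clifford} are proved in Sections~4 and~5.

\section{Preliminaries}

Chow rings are graded by codimension, and a bar denotes reduction modulo two.
On the mod-two Chow rings of smooth varieties there is a total Steenrod
operation $\St$. It is a ring endomorphism, commutes with pull-backs, and sends
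the first Chern class $y$ of a line bundle to $y+y^2$. This is due to Brosnan
\cite{Brosnan} in characteristic different from two and to Primozic
\cite{Primozic} in characteristic two. The operation passes to classifying
spaces through the approximations of \cite{TotaroChow}.

In rank $l$, the mod-two Chow ring of the spin torus is the polynomial ring
\[
  S_l=\F[z,x_1,\ldots,x_l]/(x_1+\cdots+x_l).
\]
For $l\ge3$, the $x_j$ are distinct nonzero linear forms, hence distinct primes
of $S_l$, and $S_l/(x_l)=S_{l-1}$. If $n'\le n$ and $l=\lfloor n'/2\rfloor$,
the standard inclusion $\Spin(n')\subset\Spin(n)$ induces the map $S_m\to S_l$
that sets $x_j=0$ for $j>l$. The Weyl group of $\Spin(n')$ contains $-1$ when
$n'$ is odd or divisible by $4$.

We take the $q_i$ from \cite[Proposition~3.3]{BensonWood}, in the notation of
\cite[\S4]{Baek}. There are polynomials $F_i\in\Z[c_2,c_3,\ldots]$, independent
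of $n$, and homogeneous $W$-invariants $q_i$ of degree $2^i$, such that
$F_1=c_2$ and
\begin{equation}\label{eq:BW}
  F_i(p)\equiv F_i^2+2F_{i+1}\pmod{4z},
  \qquad
  q_i\equiv-F_i\pmod{2z}.
\end{equation}
Here $F_i(p)$ is obtained by replacing each $c_j$ with $p_j$, and $c_j=0$ for
$j>m$. In particular, $\bar q_i=\bar F_i$.

We only need the $F_i$ in rank at most five. Take $m=5$ and set $z=0$, so that
$c_1=0$ while $c_2,\ldots,c_5$ stay algebraically independent. The identity
$\prod(1-x_j^2t^2)=\prod(1+x_jt)\prod(1-x_jt)$ then gives
\begin{equation}\label{eq:p}
\begin{gathered}
  p_1=-2c_2,\qquad p_2=c_2^2+2c_4,\qquad p_3=c_3^2-2c_2c_4,\\
  p_4=c_4^2-2c_3c_5,\qquad p_5=c_5^2.
\end{gathered}
\end{equation}
Let $\psi$ be the endomorphism of $\Z[c_2,\ldots,c_5]$ that sends $c_j$ to the
polynomial $p_j$ in \eqref{eq:p}. In rank five, \eqref{eq:BW} yields
\begin{equation}\label{eq:F}
  2F_{i+1}=\psi(F_i)-F_i^2,
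  \qquad F_1=c_2,\quad F_2=c_4,\quad F_3=-c_3c_5.
\end{equation}

\section{Squares and nonsquares}

\begin{proof}[Proof of Theorem~\ref{thm:squares}]
The element $-1$ acts by $(-1)^d$ on the torsion-free group $\CH^d(BT_H)$, so
$\CH(BH)\to\CH(BT_H)$ vanishes in odd degrees. Hence the image of $\Ch(BH)$ is
concentrated in even degrees. By naturality, it is stable under $\St$.

Write $\Ch(BT_H)=\F[y_1,\ldots,y_l]$, where the $y_j$ form a basis of the
character lattice, and put $u=(y_1+y_1^2,\ldots,y_l+y_l^2)$. Let $f$ lie in the
image. All monomials of $\St(f)=f(u)$ have even degree, so the Euler derivation
$\sum_jy_j\,\partial/\partial y_j$ kills $f(u)$. By the chain rule,
\[
  \sum_{j=1}^l y_j\,(\partial_jf)(u)=0.
\]
The substitution $y_k\mapsto y_k+1$ leaves $u$ unchanged. Applying it and
subtracting, we get $(\partial_kf)(u)=0$. The entries of $u$ are algebraically
independent, so $\partial_kf=0$ for every $k$. Thus only even exponents occur
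in $f$, and $f$ is a square.
\end{proof}

\begin{lemma}\label{lem:nonsquare}
None of the following is a square: $\bar F_1$ in $S_3$, $\bar F_2$ in $S_4$,
and $\bar F_i$ in $S_5$ for $i\ge3$.
\end{lemma}

\begin{proof}
In $S_3=\F[z,x_1,x_2]$ we have $c_2=x_1^2+x_1x_2+x_2^2$, which is not a square.
Note also that $c_3\ne0$ in $S_3$, and hence in $S_4$. The prime $x_4$ divides
$\bar F_2=c_4\in S_4$ exactly once, and the prime $x_5$ divides
$\bar F_3=c_3c_5\in S_5$ exactly once. This settles $i\le3$.

For $i\ge3$, put $N=2^{i-3}$. Since $\psi(c_5)=c_5^2$, \eqref{eq:F} gives
\[
  F_i=-c_5^NQ_i,\qquad\text{where}\quad
  Q_3=c_3,\quad 2Q_{i+1}=\psi(Q_i)+Q_i^2.
\]
The ideal $J=(c_4^2,c_5)$ of $\Z[c_2,\ldots,c_5]$ contains $\psi(c_4)$ and
$\psi(c_5)$, and the quotient by $J$ is torsion-free. We claim that
\begin{equation}\label{eq:Q}
  Q_i\equiv c_3^N-(N-1)\,c_2c_4c_3^{N-2}\pmod J,
\end{equation}
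the second term being absent for $N=1$. This holds for $i=3$. If it holds for
$i$, then modulo $J$
\[
  \psi(Q_i)\equiv\psi(c_3)^N\equiv c_3^{2N}-2N\,c_2c_4c_3^{2N-2},
  \qquad
  Q_i^2\equiv c_3^{2N}-2(N-1)\,c_2c_4c_3^{2N-2}.
\]
Taking half the sum proves \eqref{eq:Q} for $i+1$.

Now let $i\ge4$, so that $N$ is even. If $\bar F_i$ were a square in $S_5$,
then so would be $\bar Q_i$ and $\bar Q_i+c_3^N$. By \eqref{eq:Q}, the image of
the last element in $S_4$ has the form $c_4(c_2c_3^{N-2}+c_4h)$ with
$h\in S_4$. As $c_2c_3^{N-2}\ne0$ in $S_3$, this image is divisible by $x_4$
exactly once, a contradiction.
\end{proof}

\section{The classification of the \texorpdfstring{$q_i$}{q\_i}}

We treat the exceptional pair first. For $\Spin(10)$, let $d_j\in\CH^j(BT)$ be
the restriction of the $j$th Chern class of the half-spin representation whose
weights are $\frac12(\pm x_1\pm\cdots\pm x_5)$ with an even number of minus
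signs. The class $(-1)^jp_j$ is the restriction of the $2j$th Chern class of
the vector representation. Therefore
\[
  R:=\Z[p_1,p_2,p_3,p_4,d_4,d_8]\subset\im\Phi_{10}.
\]

\begin{lemma}\label{lem:ten}
For $n=10$, one has $q_3\in R$.
\end{lemma}

\begin{proof}
The rational invariants of type $D_5$ form the ring
$\mathbb Q[p_1,\ldots,p_4,c_5]$, so those of degree $2$, $4$ or $8$ are
polynomials in $p_1,\ldots,p_4$. We have
\begin{equation}\label{eq:q}
  2q_1=p_1,\qquad 2q_2=q_1^2-p_2,\qquad 2q_3=q_2^2-p_4.
\end{equation}
Indeed, these identities hold at $z=0$ by \eqref{eq:BW}--\eqref{eq:F}, and
$p_1,\ldots,p_4$ remain algebraically independent at $z=0$ by \eqref{eq:p}.
Hence there are rational numbers $a_j,b_j$ with
\[
  d_4=b_1q_1^2+b_2q_2,\qquad
  d_8=a_1q_1^4+a_2q_3+a_3q_1^2q_2+a_4q_1p_3+a_5p_4.
\]
We find them by evaluating at five complex points with $x_5=0$. At such a point
the weights are the sixteen numbers $\frac12(\pm x_1\pm x_2\pm x_3\pm x_4)$,
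and the $q_i$ are given by \eqref{eq:q}. With $\iota=\sqrt{-1}$, the values are
as follows.
\[
\begin{array}{c|ccccc|c|cc}
(x_1,x_2,x_3,x_4)&q_1&q_2&q_3&p_3&p_4&\sum_jd_jt^j&d_4&d_8\\ \hline
(1,1,0,0)            &1& 0&0&0&0&(1-t^2)^4          & 6&  1\\
(1+\iota,1-\iota,0,0)&0&-2&2&0&0&(1-t^4)^4          &-4&  6\\
(2,0,0,0)            &2& 2&2&0&0&(1-t^2)^8          &28& 70\\
(2,1,1,0)            &3& 0&0&4&0&(1-4t^2)^2(1-t^2)^4&54&129\\
(1,1,1,1)            &2&-1&0&4&1&(1-4t^2)(1-t^2)^4  &22& 17
\end{array}
\]
The first two rows determine $b_1,b_2$, and the $j$th row determines $a_j$ from
its predecessors. The result is
\begin{equation}\label{eq:d}
  d_4=6q_1^2+2q_2,\qquad
  d_8=q_1^4+3q_3+6q_1^2q_2+4q_1p_3-7p_4.
\end{equation}
By \eqref{eq:q} and \eqref{eq:d}, the following elements lie, one after
another, in $R$:
\begin{align*}
  q_1^2&=2p_1^2-p_2-d_4, &
  2q_2&=q_1^2-p_2,\\
  3q_3&=d_8-(q_1^2)^2-3q_1^2(2q_2)-2p_1p_3+7p_4, &
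  8q_3&=(2q_2)^2-4p_4.
\end{align*}
Thus $q_3=3(3q_3)-8q_3\in R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
Lemma~\ref{lem:ten} gives $q_3\in\im\Phi_{10}$. Let $(n,i)\ne(10,3)$, and put
$n'=7$, $9$ or $11$ according as $i=1$, $i=2$ or $i\ge3$. Since
$r(7)=r(8)=1$, $r(9)=2$ and $r(10)=3$, the condition $i\le r(n)$ gives
$n'\le n$.

Suppose that $q_i=\Phi_n(a)$. The restriction of $\bar a$ to $\Spin(n')$ maps
to $\bar F_i\in S_{(n'-1)/2}$. This element is a square by
Theorem~\ref{thm:squares}, contrary to Lemma~\ref{lem:nonsquare}.
\end{proof}

\begin{remark}
The bound $i\le r(n)$ served only to ensure $n'\le n$. For $n\ge11$, the proof
therefore shows that $q_i\notin\im\Phi_n$ for every $i\ge1$.
\end{remark}

\section{The classification of the \texorpdfstring{$f_i$}{f\_i} for special Clifford groups}

The standard maximal torus $\widetilde T$ of $\Gamma^+(n)$ has
$\CH(B\widetilde T)=\Z[z,x_1,\ldots,x_m]$, and restriction to $T$ imposes
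$2z=c_1$. The $f_i$ are defined as follows \cite[\S4]{KarpenkoMerkurjev},
\cite[\S5]{Baek}. Start with $f_0=2z-c_1$. Given $f_i$, write
$A_i=f_i|_{z=0}$ as a sum $\sum_ra_r$ of monomials with coefficients $\pm1$,
with repetitions but without cancellation, and put $2f_{i+1}=f_i^2-\sum_ra_r^2$.

By induction, $f_i\equiv A_i\pmod{2z}$ and $A_{i+1}=\sum_{r<s}a_ra_s$. In
particular $A_1=c_2$, and $A_i$ has nonnegative coefficients for $i\ge1$. Hence
\begin{equation}\label{eq:A}
  2A_{i+1}=A_i^2-A_i(x_1^2,\ldots,x_m^2)\qquad(i\ge1).
\end{equation}
So $A_i$ is symmetric and homogeneous of degree $2^i$, and its formation
commutes with setting $x_m=0$.

\begin{lemma}\label{lem:clifford-nonsquare}
For $i\ge1$, the class $\bar A_i$ is not a square in $S_4$.
\end{lemma}

\begin{proof}
Let $\omega\in\mathbb F_4$ be a primitive cube root of unity, and let
$\xi=(1,\omega,\omega^2,0)$, so that $c_1(\xi)=0$. Since $\omega\xi$ is a
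permutation of $\xi$, we have $A_i(\xi)=\omega^{2^i}A_i(\xi)$, and thus
$A_i(\xi)=0$. Differentiating \eqref{eq:A}, dividing by two and evaluating at
$\xi$ gives
\[
  (\partial_jA_{i+1})(\xi)=\xi_j\,\bigl((\partial_jA_i)(\xi)\bigr)^2.
\]
As $\partial_jA_1=c_1-x_j$, it follows that $(\partial_1A_i)(\xi)=1$ and
$(\partial_4A_i)(\xi)=0$ for all $i\ge1$. The derivation
$\partial_1+\partial_4$ kills $c_1$ modulo two, so it acts on $S_4$. It kills
every square, but not $\bar A_i$.
\end{proof}

\begin{lemma}\label{lem:seven}
One has $f_2\in\im\widetilde\Phi_7$.
\end{lemma}

\begin{proof}
The image contains $f_0$, which comes from the spinor norm character, and the
$p_j$, which come from the vector representation. Hence it contains
$2f_1=f_0^2-p_1$ and, as $2f_2=f_1^2-p_2$, also $8f_2=(2f_1)^2-4p_2$.

Next we compute the fourth Chern class of the spin representation $\Delta$,
following \cite[Lemma~5.3]{Baek}. Its weights are $z-\sum_{j\in I}x_j$ for
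$I\subset\{1,2,3\}$. Complementary subsets give four pairs of weights, each
with sum $f_0$. Their products are $w=z(z-c_1)$ and $w+x_j(c_1-x_j)$ for
$j=1,2,3$. One has $f_1=2w+c_2$ and $f_2=2w^2+2wc_2+c_1c_3$. The first two
elementary symmetric functions of the four products are therefore
\[
  4w+2c_2=2f_1,\qquad
  6w^2+6wc_2+c_2^2+c_1c_3=f_1^2+f_2=3f_2+p_2.
\]
Consequently $c_4(\Delta)$ restricts to $f_0^4+3f_0^2(2f_1)+3f_2+p_2$. So the
image contains $3f_2$, and with it $f_2=3(3f_2)-8f_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clifford}]
The pair $(7,2)$ is covered by Lemma~\ref{lem:seven}. Since $s(7)=2$, any other
pair has $i=1$ or $n\ge8$. Suppose that $f_i\in\im\widetilde\Phi_n$. If $i=1$,
restriction to $\Spin(7)$ and Theorem~\ref{thm:squares} make $\bar A_1=c_2$ a
square in $S_3$, contrary to Lemma~\ref{lem:nonsquare}. If $n\ge8$, restriction
to $\Spin(8)$ likewise makes $\bar A_i$ a square in $S_4$, contrary to
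Lemma~\ref{lem:clifford-nonsquare}.
\end{proof}

\end{document}
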